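\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\pmo}{\{\pm1\}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Price of Small $\delta$ in Pan Privacy and Shuffle Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheu and Ullman (STOC 2021) proved that selecting the largest of $d$ means to within $\alpha$ takes $\Omega(\sqrt d/\alpha\eps)$ samples under $(\eps,\delta)$-pan-privacy and under robust shuffle privacy. Their bound does not grow as $\delta$ shrinks, although the cost of the known algorithms does.

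We show that this growth is necessary. For pan-private algorithms on i.i.d.\ data we prove the lower bound $\Omega(\sqrt{d\log(1/\delta)}/\alpha\eps)$. For constant $\eps$ it holds from inverse-polynomial $\delta$ down to $\delta=\exp(-\Omega(d^{1/11}))$, and there it determines the sample complexity of selection and sparse mean estimation up to a constant factor. For $\delta=0$ we obtain $\Omega(d^{6/11})$, a polynomial separation between pure and approximate pan-privacy. For selection in the robust shuffle model we prove $\Omega(\sqrt{d\min\{d,\log(1/\delta)\}}/\alpha\eps)$ for all $\delta\le n^{-1.1}$, which is linear in $d$ under pure privacy and tight up to logarithmic factors. The exact exponent for pure pan-privacy remains open.
\end{abstract}

\section{Introduction}

Differential privacy~\cite{DMNS06} limits what an observer can learn about any one user, and its price depends on how much the observer sees. An observer in the \emph{central model} sees only the final answer, and there one can pick the best of $d$ candidates from $O(\log d)$ samples. An observer in the \emph{local model} sees a report from each user, and the number of samples becomes at least linear in $d$. Two models lie between these extremes.
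\begin{itemize}
\item In the \emph{pan-private model}~\cite{DNPRY10,AJM20}, an algorithm reads the data as a stream. The observer sees the answer and may also copy the algorithm's memory once.
\item In the \emph{shuffle model}~\cite{CSUZZ19,EFMRTT19}, users send any number of messages, and the observer sees them in random order. We consider \emph{robust} protocols~\cite{BCJM21}, which stay private when a constant fraction of users drop out.
\end{itemize}

Cheu and Ullman~\cite{CU21} showed that both models pay a polynomial price. Their bound for selection is $\Omega(\sqrt d/\alpha\eps)$, and to our knowledge it has not been improved (see, e.g.,~\cite{AFNNTZ26}). It is the same for inverse-polynomial $\delta$ as for $\delta=0$. The known algorithms, however, add noise to all $d$ coordinates. This costs about $\sqrt{d\log(1/\delta)}$ samples, and about $d$ when $\delta=0$. So the gap between the bounds is a factor $\sqrt{\log d}$ in the usual regime and becomes quadratic as $\delta\to0$. We show:
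\begin{quotation}
\noindent\emph{In both models a smaller $\delta$ has an unavoidable cost, and over a wide range of $\delta$ the best way to select is to add noise to every coordinate.}
\end{quotation}

\subsection{Results}

As in~\cite{CU21}, privacy must hold for all inputs, while accuracy is required only on i.i.d.\ samples.

\paragraph{Pan-Privacy.} Our main result strengthens the main theorem of~\cite{CU21} for the family behind its bounds on selection, hypothesis testing and sparse mean estimation.
\begin{thm}[Informal]
A pan-private algorithm that detects a bias of $\alpha$ in one of $d$ otherwise uniform bits needs
\[
\Omega\left(\min\left\{\frac{\sqrt{d\log(1/\delta)}}{\alpha\eps},\ \frac{d^{6/11}}{\alpha^{12/11}\eps^{4/11}}\right\}\right)
\]
samples, provided $\delta\le\alpha^2\eps^2/d$ and $d^{-1/14}\le\eps\le1$.
\end{thm}
Our condition on $\delta$ is implied by that of~\cite{CU21}. The bound carries over to all three problems. When $\log(1/\delta)\le(\eps^{14}d)^{1/11}$, it shows that the sample complexity of selection and of sparse mean estimation is
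\[
\Theta\left(\frac{\sqrt{d\log(1/\delta)}}{\alpha\eps}+\frac{\log d}{\alpha^2}\right).
\]

\paragraph{Shuffle Privacy.} For selection in the shuffle model we cover the whole range of $\delta$ and all $\eps\le1$.
\begin{thm}[Informal]
For $0\le\delta\le n^{-1.1}$, a robustly shuffle private protocol for selection needs $\Omega(\sqrt{d\min\{d,\log(1/\delta)\}}/\alpha\eps)$ samples.
\end{thm}

\paragraph{What Remains Open.} One would like the second theorem to hold for pan-private selection too. We prove this only in the range above, and for $\delta=0$ the exponent is left between $6/11$ and $1$. Closing the gap completely would need a different hard family, since a single biased bit can be detected with $O(d^{2/3})$ samples under pure pan-privacy (Proposition~\ref{prop:upper}). Nor can the theorem of~\cite{CU21} be improved for every family. For biased parities on $d$ bits, a histogram with Laplace noise already achieves their $2^{d/2}$ bound with $\delta=0$. Table~\ref{tab:main} summarizes the results.

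\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|c|c|c|}
\hline
\textbf{Problem} & \textbf{Privacy} & \cite{CU21} & \textbf{This Work} & \textbf{Upper Bound}\\ \hline
Selection & pan, $\log\frac1\delta=O(d^{1/11})$ & $\Omega(\sqrt d)$ & $\Omega(\sqrt{d\log(1/\delta)})$ & $O(\sqrt{d\log(1/\delta)})$\\
Selection & pan, $\delta=0$ & $\Omega(\sqrt d)$ & $\Omega(d^{6/11})$ & $\tilde O(d)$\\
Biased bit & pan, $\delta=0$ & $\Omega(\sqrt d)$ & $\Omega(d^{6/11})$ & $O(d^{2/3})$\\ \hline
Selection & shuffle, $\log\frac1\delta\le d$ & $\Omega(\sqrt d)$ & $\Omega(\sqrt{d\log(1/\delta)})$ & $\tilde O(\sqrt{d\log(1/\delta)})$\\
Selection & shuffle, $\delta=0$ & $\Omega(\sqrt d)$ & $\Omega(d)$ & $\tilde O(d)$\\ \hline
\end{tabular}
\caption{Sample complexity for constant $\alpha,\eps$ and $\delta\le d^{-2}$. The notation $\tilde O$ hides factors of $\log d$.}
\label{tab:main}
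\end{table}

\subsection{Techniques}

The hybrid argument of~\cite{CU21} charges each sample for its effect on the state just after it is read, which is at most about $\alpha\eps/\sqrt d$. A local randomizer has this much effect even when $\delta=0$, so the charge for one sample cannot be lowered. We show instead that the effects of many samples cannot \emph{add up in the same direction}.

The first step reduces the problem to uniformly random data. We prove that the advantage of any online algorithm is controlled by how well its state predicts the sum of the last $\sqrt n$ samples. The reason is that the probability of eventually accepting is a bounded martingale, so it barely moves in $\sqrt n$ steps.

The second step bounds this predictability. Suppose the state is a noisy running sum. A new sample that points against the earlier ones erases part of the evidence about them. Compare the true past with an alternative past that the state makes $e^{\Lambda}$ times less likely. Privacy says that one sample can change this likelihood ratio by only a factor $e^{O(\eps)}$, as long as $e^\Lambda\ll1/\delta$. This limits the size of a step to $\eps/\sqrt\Lambda$.

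To argue this way about an arbitrary algorithm, we reveal noisy copies of the earlier samples and then blur them slightly, using \emph{the negation of the new sample} as the noise. We choose the amount of blur after seeing the state, so that the likelihood ratio stays below $e^\Lambda$. Two errors arise. The algorithm may forget, but forgetting lowers the predictability by enough to pay for itself. The log-likelihood may also be nonlinear, which we control by choosing the noise level of the copies. The nonlinearity and the window length $\sqrt n$ together produce the exponent $6/11$.

The shuffle bound is much simpler. Because the order of users is irrelevant, we can treat all users who hold the same row as one group.

\subsection{Related Work}

\paragraph{Lower Bounds in These Models.} We use the hard family of~\cite{CU21} and the order of its hybrid, in which unbiased samples come first. That paper builds on the connection between the two models found in~\cite{BCJM21}. Its method was extended to realizable parity learning by Nissim and Yan~\cite{NY22} and to sparse regression by Zhang et al.~\cite{ZTDMW26}. Asi et al.~\cite{AFNNTZ26} prove $\Omega(\sqrt{d\log(1/\delta)}/\eps)$ for selection by algorithms that use only Gaussian aggregation queries and derive their privacy by composition. We make no assumption on how privacy is achieved. The shuffle bounds of~\cite{CGKM21,BHNS20} need no robustness but weaken as the number of messages grows. Some restriction is necessary, since non-robust protocols can simulate the central model~\cite{BEGI25}.

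\paragraph{Dependence on $\delta$.} In the central model, releasing \emph{all} $d$ means costs $d/\alpha\eps$ for $\delta=0$~\cite{HT10} and $\sqrt{d\log(1/\delta)}/\alpha\eps$ for $\delta>0$~\cite{SU16}. Our shuffle bound combines the repeated rows of Steinke and Ullman~\cite{SU16} with the idea of asking many questions of one private state by appending data, as in~\cite{MMNW11,JRSS23}. In a stream, that approach needs the copies of a row to arrive together, which i.i.d.\ sampling does not provide.

\paragraph{Tools.} The martingale in Section~\ref{sec:growth} is F\"ollmer's drift~\cite{Fol85}, which also underlies Eldan's stochastic localization~\cite{Eld13}. Fisher information is used for local privacy in~\cite{BCO20}. Proposition~\ref{prop:upper} adapts the domain compression behind the uniformity tester of Amin, Joseph, and Mao~\cite{AJM20}.

\section{Preliminaries}

\subsection{Notational Conventions}
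We write $|x|$ for the Euclidean norm, $\|X\|=(\E|X|^2)^{1/2}$ for a random vector $X$, and $\E[X;\cA]$ for $\E[X\mathbf 1_{\cA}]$. The symbol $\lesssim$ hides absolute constants. Logarithms are natural, $\log(1/0)=\infty$, and $0<\eps\le1$ throughout.

\subsection{Differential Privacy}
Two distributions $p,q$ are \emph{$(\eps,\delta)$-close} if $p(E)\le e^\eps q(E)+\delta$ and $q(E)\le e^\eps p(E)+\delta$ for every event $E$. Closeness is preserved by mixtures and post-processing. An algorithm is \emph{$(\eps,\delta)$-differentially private} if changing one input gives $(\eps,\delta)$-close outputs. Changing $k$ inputs then gives $(k\eps,ke^{k\eps}\delta)$-close outputs (group privacy).

\begin{fact}\label{fact:tail}
If $p,q$ are $(\eps,\delta)$-close densities and $E=\{p>e^{2\eps}q\}$, then $q(E)\le p(E)\le2\delta/\eps$.
\end{fact}
This holds because $p(E)\le e^{\eps}q(E)+\delta\le e^{-\eps}p(E)+\delta$.

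\subsection{The Pan-Private Model}
An \emph{online algorithm} $M$ starts in a state $S_0$, computes $S_t$ as a randomized function of $S_{t-1}$ and the $t$-th input, and outputs a randomized function of $S_n$.
\begin{defn}[\cite{DNPRY10,AJM20}]
$M$ is \emph{$(\eps,\delta)$-pan-private} if for each $t$ the pair consisting of $S_t$ and the output is $(\eps,\delta)$-differentially private.
\end{defn}
Our lower bounds use only that each $S_t$ is private in the $t$-th input.

\subsection{The Shuffle Model}
In a shuffle protocol $\Pi$, each of $n$ users applies a randomizer to their input to produce a list of messages. An analyzer computes the output from a random permutation of all the messages. Public randomness is allowed.
\begin{defn}[\cite{BCJM21}]
$\Pi$ is \emph{$(\eps,\delta,1/3)$-robustly shuffle private} if, for each value of the public randomness, the shuffled messages of any set of at least $n/3$ users are $(\eps,\delta)$-differentially private.
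\end{defn}
\begin{thm}[\cite{BCJM21,CU21}]\label{thm:reduction}
Let $\Pi$ be such a protocol, with $n$ larger than an absolute constant, and fix a distribution $\bU$. There is an $(\eps,\delta)$-pan-private $M$ such that $M(\bU^{n/3})$ has the law of $\Pi(\bU^n)$, and $\dtv(M(\bP^{n/3}),\Pi((\frac29\bP+\frac79\bU)^n))\le1/6$ for every $\bP$.
\end{thm}

\section{Main Lower Bound}\label{sec:main}

Let $\bU$ be uniform on $\pmo^d$. For $v\in[d]$ and $\alpha\in(0,1/2]$, let $\bP_v=\bP_{v,\alpha}$ give mass $(1+\alpha x_v)2^{-d}$ to $x$. Up to a factor of two in $\alpha$ and a choice of sign, this is the family $\mathcal P_{d,1,\alpha}$ of~\cite{CU21}. Define
\[
\mathrm{Adv}(M)=\frac1d\sum_{v=1}^d\dtv\big(M(\bP_v^n),M(\bU^n)\big),
\qquad
\Lambda_*=\min\left\{\log\frac1\delta,\ \Big(\frac{\eps^{14}d}{\alpha^2}\Big)^{1/11}\right\}.
\]
By convexity, $\mathrm{Adv}(M)$ is at least the distance from the mixture over $v$ that is used in~\cite{CU21}.

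\begin{thm}\label{thm:main}
Suppose $\delta\le\alpha^2\eps^2/d$ and $\eps^{14}d\ge\alpha^2$. If $M$ is $(\eps,\delta)$-pan-private and $\mathrm{Adv}(M)\ge1/4$, then
\[
n=\Omega\left(\frac{\sqrt{d\Lambda_*}}{\alpha\eps}\right).
\]
\end{thm}
The second hypothesis excludes only the case $\Lambda_*<1$, where the bound of~\cite{CU21} is stronger.

The proof runs through one quantity. Run $M$ on $X_1,\dots,X_n\sim\bU$ and let
\[
J(\tau)=\max_{0\le a<t\le n,\ t-a\le\tau}\big\|\E[X_{a+1}+\dots+X_t\mid S_t]\big\|^2 .
\]
\begin{lem}\label{lem:hybrid}
Every online algorithm satisfies $\mathrm{Adv}(M)\le33\alpha\sqrt{nJ(\lceil\sqrt n\rceil)/d}$.
\end{lem}
\begin{lem}\label{lem:growth}
If $M$ is $(\eps,\delta)$-pan-private, then for every $\tau\ge1$ and $\Lambda\ge2$,
\[
\frac{J(\tau)}{\tau}\lesssim\frac{\eps^2\tau}{\Lambda}+(\eps\tau)^{2/3}+\eta,
\qquad\text{where}\quad
\eta=\log^2(2d)+d\log(2d)\frac{e^\Lambda\delta}{\eps}.
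\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $N=\sqrt d/\alpha\eps$ and $n=\kappa N$. The hypotheses say that $\delta\le N^{-2}$ and $\eps^8N\ge1$, and we have $\Lambda_*\le(\eps^8N)^{2/11}$. Take $\Lambda=2+\Lambda_*/20$. Then $e^\Lambda\delta\le e^2\delta^{19/20}\le e^2N^{-1.9}$ and $d/\eps\le N^2$, so $\eta\lesssim N^{1/9}$. The two lemmas give
\[
1\lesssim\frac{\alpha^2}{d}\left(\frac{\eps^2n^2}{\Lambda}+\eps^{2/3}n^{11/6}+n^{3/2}\eta\right)
=\frac{\kappa^2}{\Lambda}+\frac{\kappa^{11/6}}{(\eps^8N)^{1/6}}+\frac{\kappa^{3/2}\eta}{\eps^2\sqrt N}.
\]
Since $\eps^{-2}\le N^{1/4}$, the last term is $O(\kappa^{3/2}N^{-5/36})$. One of the three terms is $\Omega(1)$, so $\kappa\gtrsim\min\{\sqrt\Lambda,(\eps^8N)^{1/11},N^{5/54}\}$. As $5/54>1/11$, this is $\Omega(\sqrt{\Lambda_*})$.
\end{proof}

\subsection{A Hybrid Argument over Windows}

\begin{proof}[Proof of Lemma~\ref{lem:hybrid}]
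Fix $v$ and a set $E$ of outputs, and write $\xi_t=X_{t,v}$. Let $\varphi_t\in[0,1]$ be the probability that the output lands in $E$ if $M$ continues from $S_t$ on samples from $\bP_v$. All expectations below are under $\bU^n$. By definition,
\begin{equation}\label{eq:backward}
\varphi_{t-1}=\E[(1+\alpha\xi_t)\varphi_t\mid S_{t-1}].
\end{equation}
Hence
\begin{equation}\label{eq:adv}
\Pr[M(\bP_v^n)\in E]-\Pr[M(\bU^n)\in E]=\E\varphi_0-\E\varphi_n=\alpha\sum_t\E[\xi_t\varphi_t].
\end{equation}
Let $Q=\sum_t\|\varphi_t-\varphi_{t-1}\|^2$. By~\eqref{eq:backward} and $\E[\xi_t\mid S_{t-1}]=0$,
\[
\E[(1+\alpha\xi_t)(\varphi_t-\varphi_{t-1})^2]=\E\varphi_t^2-\E\varphi_{t-1}^2+\alpha\E[\xi_t\varphi_t^2].
\]
Summing over $t$ and using $1+\alpha\xi_t\ge1/2$ gives
\begin{equation}\label{eq:qv}
Q\le2+2\alpha\sum_t\E[\xi_t\varphi_t^2].
\end{equation}

Cut $[n]$ into at most $2\sqrt n$ windows of length at most $\lceil\sqrt n\rceil$. Let $A_t$ be the sum of the $\xi_i$ with $i\le t$ in the window of $t$, and let $\bar A_t=\E[A_t\mid S_t]$. Let $\psi_t$ be either $\varphi_t$ or $\varphi_t^2$. On a window $[a,b]$, summation by parts gives
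\[
\sum_{t=a}^b\E[\xi_t\psi_t]=\E[\bar A_b\psi_b]-\sum_{t=a+1}^b\E[\bar A_{t-1}(\psi_t-\psi_{t-1})].
\]
We may put $\bar A_{t-1}$ for $A_{t-1}$ here because $A_{t-1}$ and $S_t$ are independent given $S_{t-1}$. Since $|\psi_t-\psi_{t-1}|\le2|\varphi_t-\varphi_{t-1}|$, Cauchy--Schwarz yields
\[
\Big|\sum_{t=1}^n\E[\xi_t\psi_t]\Big|\le\Gamma_v(1+2\sqrt Q),
\qquad
\Gamma_v=\sum_{b\text{ ends a window}}\|\bar A_b\|+\Big(\sum_t\|\bar A_t\|^2\Big)^{1/2}.
\]
If $\alpha\Gamma_v\le1$, then~\eqref{eq:qv} gives $Q\le4+4\sqrt Q$, so $\sqrt Q\le5$ and~\eqref{eq:adv} is at most $11\alpha\Gamma_v$. If $\alpha\Gamma_v>1$, the same bound is trivial. Finally, for each $t$ the sum of $\|\bar A_t\|^2$ over $v$ is at most $J=J(\lceil\sqrt n\rceil)$. So the average of $\Gamma_v$ is at most $3\sqrt{nJ/d}$.
\end{proof}

\subsection{The Effect of One Sample}\label{sec:step}

We now isolate one update. Let $W$ and $Y$ be independent standard Gaussian vectors in $\R^d$. Think of $W$ as information about the past and of $Y$ as the new sample. The old state $S'$ is such that $(W,S')$ is independent of $Y$. The new state $S$ is a randomized function of $(S',Y)$. We assume:
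\begin{enumerate}
\item For all $w,y,y'$, the laws of $S$ given $(W,Y)=(w,y)$ and given $(W,Y)=(w,y')$ are $(\eps,\delta)$-close.
\item The conditional laws have densities $p(s'\mid w)$, $p(s\mid w)$ and $p(s\mid w,y)$ with respect to the marginals. As functions of $w$, the first two are positive, smooth, and bounded with bounded derivatives.
\end{enumerate}
The scores of the two states are $g'=\nabla_w\log p(S'\mid W)$ and $g=\nabla_w\log p(S\mid W)=\E[g'\mid W,S]$. Let $Z$ be a fresh standard Gaussian vector and $W_\rho=\sqrt{1-\rho^2}\,W+\rho Z$. We measure forgetting and nonlinearity by
\[
D=\|g'-g\|,\qquad
\omega(\rho)^2=\|g'-\E[g'\mid W_\rho,S']\|^2+\|g-\E[g\mid W_\rho,S]\|^2+\rho^2\|g'\|^2 .
\]

\begin{lem}\label{lem:step}
Suppose $\|g'\|^2\le d$. Let $\Lambda\ge2$, let $\eta$ be as in Lemma~\ref{lem:growth}, and let $\rho_k=2^{-k}\rho_0$ with $\rho_0\in(0,1)$. Then $\|\E[Y\mid W,S]\|^2\lesssim\eta$ and
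\[
\E\ip gY\lesssim\frac\eps{\rho_0}+\frac{\eps\rho_0\|g'\|^2}{\Lambda}+\sum_{k\ge0}\big(\omega(\rho_k)+\rho_k\omega(\rho_k)^2\big)+\rho_0D^2+\sqrt\eta\,D .
\]
\end{lem}

For each of the three densities, let $p_\rho$ denote its average over $W$ given $W_\rho$. For example, $p_\rho(s\mid w,y)=\E[p(s\mid W,y)\mid W_\rho=w]$. Define
\[
\ell_\rho(z)=\log\frac{p(S\mid W)}{p_\rho(S\mid\sqrt{1-\rho^2}\,W+\rho z)},
\]
and define $\ell'_\rho(z)$ in the same way with $S'$ in place of $S$. With $c_\rho=\E[\ell_\rho(Z)\mid W,S]$ and $c'_\rho=\E[\ell'_\rho(Z)\mid W,S']$, define remainders $q_\rho,q'_\rho$ by
\begin{equation}\label{eq:linear}
\ell_\rho(z)=c_\rho-\rho\ip gz+q_\rho(z),\qquad\ell'_\rho(z)=c'_\rho-\rho\ip{g'}z+q'_\rho(z).
\end{equation}
The following estimates do not use privacy. They are proved in Appendix~\ref{app:facts}.

\begin{clm}\label{clm:gauss}
For all $\rho\in(0,1)$ and $\Lambda\ge2$:
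\begin{enumerate}
\item[(a)] $\Pr[\ell_\rho(Z)>\Lambda]\le\rho^2\|g'\|^2/\Lambda$;
\item[(b)] $\|q_\rho(Z)\|$ and $\|q'_\rho(Z)\|$ are at most $2\rho\,\omega(\rho)$;
\item[(c)] $\E|c'_\rho-c_\rho|\lesssim\rho(D+\omega(\rho))+\rho^2(D^2+\omega(\rho)^2)$.
\end{enumerate}
\end{clm}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
We evaluate~\eqref{eq:linear} at $z=-Y$. Write $W_\rho^-=\sqrt{1-\rho^2}\,W-\rho Y$.

\emph{Using privacy.} The densities $p(\cdot\mid w,y)$ and $p(\cdot\mid w)$ are $(\eps,\delta)$-close, and so are $p_\rho(\cdot\mid w,y)$ and $p_\rho(\cdot\mid w)$. Let $\cA$ be the event that $p(S\mid W,Y)/p(S\mid W)\in[e^{-2\eps},e^{2\eps}]$. By Fact~\ref{fact:tail}, $\Pr[\cA^c]\le4\delta/\eps$. By the definition of $\cA$, every $F\ge0$ satisfies
\begin{equation}\label{eq:decouple}
\E[F(W,-Y,S);\cA]\le e^2\,\E F(W,Z,S).
\end{equation}
Let $\cB_\rho$ be the event that $p_\rho(S\mid W_\rho^-,Y)>e^{2\eps}p_\rho(S\mid W_\rho^-)$. On $\cA\cap\{\ell_\rho(-Y)\le\Lambda\}$ we have $p(S\mid W,Y)\le e^{2+\Lambda}p_\rho(S\mid W_\rho^-)$. Applying Fact~\ref{fact:tail} for each fixed $(W,Y)$ therefore gives
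\begin{equation}\label{eq:bad}
\Pr[\cA\cap\{\ell_\rho(-Y)\le\Lambda\}\cap\cB_\rho]\le2e^{2+\Lambda}\delta/\eps .
\end{equation}

Given $(W,Y)$, reweighting by $e^{-\ell'_\rho(-Y)}$ changes the density of $S'$ from $p(\cdot\mid W)$ to $p_\rho(\cdot\mid W_\rho^-)$. The update from $S'$ to $S$ does not look at $W$. So the same reweighting changes the density of $S$ to $p_\rho(\cdot\mid W_\rho^-,Y)$, that is,
\[
\E\big[e^{-\ell'_\rho(-Y)}\mid W,Y,S\big]=\frac{p_\rho(S\mid W_\rho^-,Y)}{p(S\mid W,Y)}.
\]
By Jensen's inequality, on $\cA\setminus\cB_\rho$ we have
\begin{equation}\label{eq:erase}
\E[\ell_\rho(-Y)-\ell'_\rho(-Y)\mid W,Y,S]
\le\log\frac{p(S\mid W)}{p(S\mid W,Y)}+\log\frac{p_\rho(S\mid W_\rho^-,Y)}{p_\rho(S\mid W_\rho^-)}\le4\eps .
\end{equation}

\emph{Choosing the scale.} Let $K=\lceil\log_2d\rceil$. For $0\le k\le K$, let $\cG_k$ be the event that $\cA\setminus\cB_{\rho_k}$ occurs and $k$ is the least index with $\ell_{\rho_k}(-Y)\le\Lambda$. These events are disjoint and determined by $(W,Y,S)$. Let $\cG$ be their union. By~\eqref{eq:decouple} and Claim~\ref{clm:gauss}(a), $\Pr[\cG_k]\lesssim\rho_k^2\|g'\|^2/\Lambda$ for $k\ge1$. Hence
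\begin{equation}\label{eq:scales}
\sum_{k\le K}\frac{\Pr[\cG_k]}{\rho_k}\lesssim\frac1{\rho_0}+\frac{\rho_0\|g'\|^2}{\Lambda}.
\end{equation}
The same bound at scale $\rho_K\le1/d$, together with~\eqref{eq:bad}, gives
\[
\Pr[\cG^c]\lesssim\frac1d+(K+1)\frac{e^\Lambda\delta}\eps\lesssim\frac\eta d .
\]
Since $\mathrm{Var}\,|Y|^2=2d$, we have $\E(|Y|^2-2d)_+\le1$, and so
\begin{equation}\label{eq:offgood}
\E[|Y|^2;\cG^c]\le2d\Pr[\cG^c]+1\lesssim\eta .
\end{equation}

\emph{Combining the bounds.} Since $g'$ is independent of $Y$, we have $\E\ip gY=\E\ip{g-g'}Y$. By~\eqref{eq:offgood}, the event $\cG^c$ contributes $O(\sqrt\eta\,D)$. On $\cG_k$ we use~\eqref{eq:linear} with $\rho=\rho_k$:
\[
\rho\ip{g-g'}Y=\big(\ell_\rho(-Y)-\ell'_\rho(-Y)\big)+(c'_\rho-c_\rho)+q'_\rho(-Y)-q_\rho(-Y).
\]
We bound the first term by~\eqref{eq:erase} and the last by~\eqref{eq:decouple}. For the third, note that $(W,-Y,S')$ has the law of $(W,Z,S')$. Claim~\ref{clm:gauss}(b,c) then gives
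\[
\E[\ip{g-g'}Y;\cG_k]\lesssim\frac{\eps\Pr[\cG_k]}{\rho_k}+D+\omega(\rho_k)+\rho_k\big(D^2+\omega(\rho_k)^2\big).
\]
Summing over $k\le K$, with~\eqref{eq:scales} and $K+1\lesssim\sqrt\eta$, proves the bound on $\E\ip gY$.

Finally let $\mu=\E[Y\mid W,S]$. By~\eqref{eq:decouple} on $\cA$ and~\eqref{eq:offgood} on $\cA^c\subseteq\cG^c$,
\[
\|\mu\|^2=\E\ip\mu Y\le e^2\,\E|\ip\mu Z|+O(\sqrt\eta)\|\mu\|\lesssim\sqrt\eta\,\|\mu\|.\qedhere
\]
\end{proof}

\subsection{Accumulation over a Window}\label{sec:growth}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
The claimed bound on $J(\tau)$ increases with $\tau$, so it suffices to treat a window of length exactly $\tau$. Number its samples $1,\dots,\tau$. Generate them as $X_i=\sgn B_i(1)$, coordinatewise, where $B_1,\dots,B_\tau$ are independent standard Brownian motions in $\R^d$. For $r\in[0,1/2]$ and $i\le t$, put
\[
m_{i,t}(r)=\frac{\E[B_i(1)-B_i(r)\mid B_1(r),\dots,B_t(r),S_t]}{1-r},\qquad
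G_t=\sum_{i\le t}m_{i,t},\qquad H_t=\sum_{i<t}m_{i,t}.
\]
Let $j_t(r)=\|G_t(r)\|^2/\tau$ and $h_t(r)=\|H_t(r)\|^2/\tau$, with $j_0=0$. Since $\E[B_i(1)\mid X_i]=\sqrt{2/\pi}\,X_i$, we have $G_\tau(0)=\sqrt{2/\pi}\,\E[\sum_iX_i\mid S_\tau]$. So our task is to bound $j_\tau(0)$. We recall the proof of the following standard fact in Appendix~\ref{app:facts}.

\begin{fact}\label{fact:follmer}
For $r>0$, $m_{i,t}(r)$ is the gradient in $B_i(r)$ of the log-likelihood of $S_t$ given $B_1(r),\dots,B_t(r)$. As a process in $r$ it is an $L^2$-continuous martingale, for the filtration generated by $S_t$ and the paths up to time $r$.
\end{fact}

\emph{One step.} Fix $r\in[1/4,1/2]$ and $t\le\tau$. Let $C_i=B_i$ for $i<t$, and let $C_t,\dots,C_\tau$ be new independent Brownian motions that $M$ never sees. Set
\[
W=\frac1{\sqrt{\tau r}}\sum_{i\le\tau}C_i(r),\qquad Y=\frac{B_t(1)-B_t(r)}{\sqrt{1-r}}.
\]
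Let $W^\perp$ be the list of deviations of the $C_i(r)$ from their average, which is independent of $W$. Take $S'=(S_{t-1},W^\perp)$ and $S=(S_t,B_t(r),W^\perp)$.

This is an instance of Section~\ref{sec:step}. The first assumption holds because changing $Y$ changes only $X_t$. The second holds because $M$ sees only signs, so for a fixed state each likelihood is a finite positive combination of products of Gaussian distribution functions. Since $C_i(r)=W_i^\perp+\sqrt{r/\tau}\,W$, Fact~\ref{fact:follmer} gives
\[
g'=\sqrt{r/\tau}\,G_{t-1}(r),\qquad g=\sqrt{r/\tau}\,H_t(r).
\]
Thus $\|g'\|^2=rj_{t-1}(r)\le d$ by Jensen's inequality, and $D^2=r(j_{t-1}(r)-h_t(r))\ge0$.

Write $\omega_t$ for $\omega$ in this instance. We claim that, with $r'=(1-\rho^2)r$,
\begin{equation}\label{eq:omega}
\omega_t(\rho)^2\le\big(j_{t-1}(r)-j_{t-1}(r')\big)+\big(h_t(r)-h_t(r')\big)+\rho^2j_{t-1}(r).
\end{equation}
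Indeed, $C_i(r')=(1-\rho^2)C_i(r)+\rho\sqrt{r'}Z_i$, where the $Z_i$ are independent standard Gaussians, independent of $(W,S',S)$. Taking $Z=\sum_iZ_i/\sqrt\tau$ gives $\sum_iC_i(r')=\sqrt{\tau r'}\,W_\rho$. The deviations of the $C_i(r')$ from their average depend only on $W^\perp$ and on noise independent of $(W,Z,S',S)$. Likewise $B_t(r')$ depends only on $B_t(r)$ and such noise. So $G_{t-1}(r')$ can be generated from $(W_\rho,S')$ and independent noise, and $H_t(r')$ from $(W_\rho,S)$ and independent noise. Conditional expectation is the best $L^2$ approximation and martingale increments are orthogonal, so~\eqref{eq:omega} follows.

Now expand $G_t(r)=H_t(r)+\E[Y\mid W,S]/\sqrt{1-r}$:
\[
j_t(r)-j_{t-1}(r)=-\frac{D^2}r+\frac{2\,\E\ip gY}{\sqrt{\tau r(1-r)}}+\frac{\|\E[Y\mid W,S]\|^2}{\tau(1-r)}.
\]
Apply Lemma~\ref{lem:step}. If $\rho_0$ is below a small absolute constant, then the contribution $O((\rho_0D^2+\sqrt\eta\,D)/\sqrt\tau)$ is at most $D^2/r+O(\eta/\tau)$. So $D$ cancels, and
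\begin{equation}\label{eq:increment}
j_t(r)-j_{t-1}(r)\lesssim\frac\eta\tau+\frac1{\sqrt\tau}\Big(\frac\eps{\rho_0}+\frac{\eps\rho_0j_{t-1}(r)}\Lambda+\sum_{k\ge0}\big(\omega_t(\rho_k)+\rho_k\omega_t(\rho_k)^2\big)\Big).
\end{equation}

\emph{Choosing the noise level.} Define
\[
\Psi(r)=j_\tau(r)+\frac1\tau\sum_{t=1}^\tau\big(j_{t-1}(r)+h_t(r)\big)\le3\max_tj_t(r).
\]
Every summand is continuous and nondecreasing in $r$. We will bound $\Psi_0=\Psi(0)$, and may assume that it exceeds a large constant.

Let $r$ maximize $\Psi(r)^{-3}+4r\Psi_0^{-3}$ on $[0,1/2]$. This function exceeds $2\Psi_0^{-3}$ at $1/2$ and is smaller than that on $[0,1/4)$, so $r\ge1/4$. Write $\Psi=\Psi(r)$ and $R^2=2\Psi^4/\Psi_0^3\ge\Psi$. For $r'\le r$, convexity of $x^{-3}$ and maximality give
\[
\frac{3(\Psi-\Psi(r'))}{\Psi^4}\le\Psi(r')^{-3}-\Psi^{-3}\le\frac{4(r-r')}{\Psi_0^3}.
\]
So $\Psi-\Psi(r')\le(r-r')R^2$. By~\eqref{eq:omega}, $\frac1\tau\sum_t\omega_t(\rho)^2\le2\rho^2R^2$ for every $\rho\in(0,1)$.

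\emph{Summing.} Take $\rho_0=\min\{\sqrt{\Lambda/\Psi},\sqrt{\eps/R}\}$. Then $\rho_0^2R\le1$, and $\rho_0\le\Psi_0^{-1/4}$ is small as required. Summing~\eqref{eq:increment} over $t$ and using Cauchy--Schwarz bounds every $j_t(r)$. We get
\[
\Psi\lesssim\eta+\sqrt\tau\Big(\frac\eps{\rho_0}+\frac{\eps\rho_0\Psi}\Lambda+\rho_0R+\rho_0^3R^2\Big)
\lesssim\eta+\eps\sqrt{\frac{\tau\Psi}\Lambda}+\sqrt{\eps\tau R}.
\]
Since $\sqrt R\lesssim\Psi/\Psi_0^{3/4}$ and $\Psi\ge\Psi_0$, dividing by $\Psi$ gives
\[
1\lesssim\frac\eta{\Psi_0}+\eps\sqrt{\frac\tau{\Lambda\Psi_0}}+\frac{\sqrt{\eps\tau}}{\Psi_0^{3/4}}.
\]
Therefore $j_\tau(0)\le\Psi_0\lesssim\eta+\eps^2\tau/\Lambda+(\eps\tau)^{2/3}$.
\end{proof}

\section{Lower Bounds for Selection}

\begin{defn}
An algorithm solves \emph{$(\alpha,d)$-selection} with $n$ samples if, given $n$ i.i.d.\ samples from any distribution on $\pmo^d$, it outputs with probability at least $99/100$ a coordinate whose mean is within $\alpha$ of the largest.
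\end{defn}

\begin{thm}\label{thm:sel-pan}
Let $d\ge2$, $\alpha\le1/6$, $\eps\ge d^{-1/14}$ and $\delta\le\alpha^2\eps^2/d$. Then $(\eps,\delta)$-pan-private $(\alpha,d)$-selection requires $\Omega(\sqrt{d\Lambda_*}/\alpha\eps)$ samples. If also $\log(1/\delta)\le(\eps^{14}d)^{1/11}$ and $d$ exceeds an absolute constant, its sample complexity is
\[
\Theta\left(\frac{\sqrt{d\log(1/\delta)}}{\alpha\eps}+\frac{\log d}{\alpha^2}\right).
\]
\end{thm}
\begin{proof}
On $\bP_{v,3\alpha}$ the algorithm outputs $v$ with probability at least $0.99$. On $\bU$ it outputs $v$ with probability $1/d\le1/2$ on average over $v$. So its advantage is at least $0.49$, and Theorem~\ref{thm:main} applies. Fano's inequality on the same family gives $n=\Omega(\log d/\alpha^2)$ even without privacy.

For the upper bound we use Dagan and Kur~\cite[Theorem 1.1]{DK22}. For $e^{-d/(\log^2d\,\log^4\log d)}\le\delta\le1/2$, they give i.i.d.\ noise of magnitude $O(\sqrt{d\log(1/\delta)}/\eps)$, with probability one, whose addition makes $d$ queries of sensitivity $2$ $(\eps,\delta)$-differentially private. Start the state at one such noise vector, add each sample to it, and add a second noise vector at the end. The first noise vector protects the samples read before the intrusion. Given the exposed state, the second protects the rest. By Hoeffding's inequality, the stated number of samples estimates all $d$ means to within $\alpha/2$.
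\end{proof}

For shuffle protocols we argue directly, with a different hard family. We need one fact about weakly private releases of a single row.

\begin{fact}\label{fact:row}
Suppose the laws $A(y)$, $y\in\pmo^d$, are pairwise $(\eps',\delta')$-close, for any $\eps'\ge0$. Let $A_v^\pm$ be the law of $A(y)$ for $y$ uniform subject to $y_v=\pm1$. Then $\frac1d\sum_v\dtv(A_v^+,A_v^-)\le\sqrt{2\eps'/d}+\sqrt{\pi/(2d)}+\delta'$.
\end{fact}
\begin{proof}
For a suitable map $f$ into $\pmo^d$, the sum of the distances equals $\E T$, where $T=\ip y{f(A(y))}\le d$ and $y$ is uniform. Comparing with $A(y_0)$ for a fixed $y_0$ and applying Hoeffding's inequality gives $\Pr[T>t]\le e^{\eps'-t^2/(2d)}+\delta'$. Integrate $\Pr[T>t]$ over $[0,d]$, using the trivial bound for $t\le\sqrt{2d\eps'}$.
\end{proof}

\begin{thm}\label{thm:sel-shuffle}
Let $d\ge64$ and $\alpha\le1/100$. If an $(\eps,\delta,1/3)$-robustly shuffle private protocol solves $(\alpha,d+1)$-selection with $n$ samples and $n\delta\le e^{-10}$, then
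\[
n=\Omega\left(\frac{\sqrt{d\min\{d,\log(1/n\delta)\}}}{\alpha\eps}\right).
\]
\end{thm}
\begin{proof}
Let $\gamma=2\alpha$, $\Lambda=\min\{d/64,\frac1{10}\log(1/n\delta)\}\ge1$ and $k=\lceil\gamma n\eps/\Lambda\rceil$. Given rows $y_1,\dots,y_k\in\pmo^d$ and $v\in[d]$, draw a sample in $\pmo^{d+1}$ as follows:
\begin{itemize}
\item with probability $\gamma$, a uniformly chosen row followed by a uniform sign;
\item with probability $2\gamma$, the vector that is $+1$ exactly on coordinates $v$ and $d+1$;
\item otherwise, the \emph{blank} vector $(-1,\dots,-1)$.
\end{itemize}
Coordinate $d+1$ has mean $5\gamma-1$. Coordinate $v$ has mean $5\gamma-1+\frac\gamma k\sum_ly_{l,v}$. Every other mean is at most $2\gamma-1$. So $v$ is the only valid answer if column $v$ of the rows is all $+1$, and it is invalid if that column is all $-1$. Let the other entries of the rows be uniform. For every $v$, the output distributions in these two cases are at distance at least $0.98$.

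Condition on the public randomness and on which of the $k+2$ options each user draws. The law of these choices does not depend on $v$ or on the rows. Let $N_l\sim\mathrm{Bin}(n,\gamma/k)$ be the number of users who hold row $l$, so $\eps\,\E N_l\le\Lambda$. By Markov's inequality, at least $n/3$ users are blank except with probability $9\gamma/2\le0.09$.

When they are, let $A_l(y_l)$ be the shuffled messages of the blank users and of the holders of row $l$. This map does not depend on $v$. By robustness and group privacy, it satisfies Fact~\ref{fact:row} with $\eps'=\eps N_l$ and $\delta'=N_le^{\eps N_l}\delta$.

Flip column $v$ one row at a time. When row $l$ is flipped, all messages outside $A_l$ are independent of $y_l$, so the output moves by at most $\dtv((A_l)_v^+,(A_l)_v^-)$. Averaging over $v$ and over the conditioning gives
\[
0.98\le0.09+3k\sqrt{\Lambda/d}+\delta\sum_l\E[N_le^{\eps N_l}].
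\]
The binomial moment generating function gives $\E[N_le^{\eps N_l}]\le(\gamma n/k)e^{1+2\Lambda}$. So the last term is at most $e\gamma(n\delta)^{4/5}\le0.06$. Hence $k\ge\frac14\sqrt{d/\Lambda}\ge2$. It follows that $\gamma n\eps/\Lambda\ge k/2$, and so $n\ge\sqrt{d\Lambda}/(8\gamma\eps)$.
\end{proof}

For $\delta\le n^{-1.1}$ we have $\log(1/n\delta)\ge\frac1{11}\log(1/\delta)$. The theorem is tight up to a factor $O(\log d)$ and the sampling term $\log d/\alpha^2$. To see this, run the pure robust summation protocol of Cheu and Yan~\cite{CY21} (see also~\cite{Cheu21}) $O(\log d)$ times on each coordinate, take medians, and apply basic or advanced composition.

\section{Lower Bounds for Hypothesis Testing and Sparse Mean Estimation}

\begin{defn}
In \emph{$d$-wise simple hypothesis testing}, the samples come from one of $d$ known distributions at pairwise distance at least $\alpha$, and the goal is to name it. In \emph{$1$-sparse mean estimation}, they come from a distribution on $\pmo^d$ whose mean has at most one nonzero entry, and the goal is to estimate the mean to $\ell_\infty$ error $\alpha$. Both require success probability $99/100$.
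\end{defn}

\begin{thm}
Under the hypotheses of Theorem~\ref{thm:sel-pan}, both problems require $\Omega(\sqrt{d\Lambda_*}/\alpha\eps)$ samples under pan-privacy, and the tight bound of that theorem also holds for $1$-sparse mean estimation. The bound $\Omega(\sqrt{d\Lambda_*}/\alpha\eps)$ holds for robust shuffle protocols too, if $\alpha\le1/27$ and $n$ exceeds an absolute constant.
\end{thm}
\begin{proof}
The distributions $\bP_{v,3\alpha}$ are at pairwise distance $3\alpha/2$, so a tester recovers $v$. So does an estimator, through its largest coordinate. The proof of Theorem~\ref{thm:sel-pan} now applies, and its algorithm estimates all the means.

For a shuffle protocol, apply Theorem~\ref{thm:reduction} with $\bP=\bP_{v,27\alpha/2}$, for which $\frac29\bP+\frac79\bU=\bP_{v,3\alpha}$. The resulting pan-private algorithm has advantage at least $0.49-1/6>1/4$.
\end{proof}

\appendix

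\section{Proofs of the Facts Used for Theorem~\ref{thm:main}}\label{app:facts}

We use the Gaussian Poincar\'e inequality $\mathrm{Var}f(Z)\le\E|\nabla f(Z)|^2$. We also use that a distribution $\nu$ with smooth positive density $f$ relative to the standard Gaussian satisfies
\begin{equation}\label{eq:lsi}
\tfrac12\big|\E_\nu\nabla\log f\big|^2\le\E_\nu\log f\le\tfrac12\E_\nu|\nabla\log f|^2 .
\end{equation}
The upper bound is the logarithmic Sobolev inequality~\cite{Gro75}. For the lower bound, $\E_\nu\nabla\log f$ is the mean of $\nu$, and a shifted Gaussian minimizes relative entropy among distributions with a given mean.

\begin{proof}[Proof of Claim~\ref{clm:gauss}]
Write $\ell=\ell_\rho(Z)$, $\ell'=\ell'_\rho(Z)$, $\omega=\omega(\rho)$ and $\tilde g=\E[g\mid W_\rho,S]$. We have $W=\sqrt{1-\rho^2}\,W_\rho+\rho Z'$, where $Z'$ is a standard Gaussian independent of $W_\rho$. Given $(W_\rho,S)$, the vector $Z'$ has density $e^{\ell}$ relative to the Gaussian, and the gradient of $\ell$ in $Z'$ is $\rho g$. The same holds for $S'$, $\ell'$ and $g'$. So~\eqref{eq:lsi} gives
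\begin{equation}\label{eq:kl}
\tfrac12\rho^2\|\tilde g\|^2\le\E\ell\le\tfrac12\rho^2\|g\|^2,\qquad\E\ell'\le\tfrac12\rho^2\|g'\|^2 .
\end{equation}

(a) The function $\chi(x)=x+e^{-x}-1$ is nonnegative, and it is at least $\Lambda/2$ for $x>\Lambda$. Since $\E e^{-\ell}=1$, we have $\E\chi(\ell)=\E\ell\le\rho^2\|g'\|^2/2$. Apply Markov's inequality.

(b) Differentiating under the integral gives $\nabla_w\log p_\rho(S\mid W_\rho)=\sqrt{1-\rho^2}\,\tilde g$. Hence $\nabla q_\rho(Z)=\rho(g-\sqrt{1-\rho^2}\,\tilde g)$. Given $(W,S)$, the variable $q_\rho(Z)$ has mean zero, so the Poincar\'e inequality gives
\[
\|q_\rho(Z)\|\le\rho\big(\|g-\tilde g\|+\rho^2\|\tilde g\|\big)\le2\rho\omega .
\]
The proof for $q'_\rho$ is identical.

(c) Let $\zeta=\ell'-\ell$. The state $S$ is generated from $S'$ and from randomness independent of $(W,Z,S')$. So, given $(W_\rho,S',S)$, the vector $Z'$ still has density $e^{\ell'}$, and therefore $\E e^{-\zeta}=1$. By~\eqref{eq:kl} and orthogonality,
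\[
\E\chi(\zeta)=\E\zeta\le\tfrac12\rho^2\big(\|g'\|^2-\|\tilde g\|^2\big)
=\tfrac12\rho^2\big(D^2+\|g-\tilde g\|^2\big)\le\tfrac12\rho^2(D^2+\omega^2).
\]
Since $\chi(x)\gtrsim\min\{|x|,x^2\}$, we get $\E|\zeta|\lesssim\sqrt{\E\zeta}+\E\zeta$. Finally, $c'_\rho-c_\rho=\E[\zeta\mid W,S',S]$.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:follmer}]
Let $f(b,s)$ be the density of $S_t$ given $(B_1(1),\dots,B_t(1))=b$. It depends on $b$ only through signs. The likelihood given the values $b$ at time $r$ is $\E f(b+\sqrt{1-r}\,N,s)$, with $N$ standard Gaussian. Gaussian integration by parts identifies its logarithmic gradient with $m_{i,t}(r)$. This formula shows that $m_{i,t}(r)$ is almost surely continuous in $r$. Its fourth moments are bounded, so it is $L^2$-continuous.

By the Markov property, conditioning on the whole paths up to time $r$ does not change $m_{i,t}(r)$. Now let $r'<r$. Given $S_t$, the paths up to time $r'$, and their values at time $1$, the rest of each path is a Brownian bridge. So $(B_i(1)-B_i(r))/(1-r)$ has conditional mean $(B_i(1)-B_i(r'))/(1-r')$. The tower rule gives the martingale property.
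\end{proof}

\section{A Pure Pan-Private Test for a Biased Bit}

\begin{prop}\label{prop:upper}
There is an $(\eps,0)$-pan-private algorithm with $\mathrm{Adv}(M)\ge4/5$ and
\[
n=O\left(\frac{d^{2/3}}{\alpha^{4/3}\eps^{2/3}}+\frac{\sqrt d}{\alpha\eps}+\frac1{\alpha^2}\right).
\]
\end{prop}
Thus the exponent in Theorem~\ref{thm:main} cannot exceed $2/3$. Some lower bound on $\eps$ is also needed there, since for $\eps\le\alpha/\sqrt d$ this test uses $O(\sqrt d/\alpha\eps)$ samples.

\begin{proof}
Let $m=\lceil(d\eps^2/\alpha^2)^{1/3}\rceil$ and draw $a_1,\dots,a_m$ uniformly from $\pmo^d$. Maintain the $m$ counters $\sum_i\sgn\ip{a_b}{X_i}$, with $\sgn0=0$. Add Laplace noise of scale $2m/\eps$ to each at the start and again at the end. Output the vectors $a_b$ and the noisy counters $K_b$. This is $(\eps,0)$-pan-private, by the argument in Theorem~\ref{thm:sel-pan}.

Let $T_v=\sum_ba_{b,v}K_b$ and $\lambda=\E_{x\sim\bU}[x_1\sgn\sum_jx_j]=\Theta(d^{-1/2})$. Given the $a_b$, the mean of $T_v$ is $nm\alpha\lambda$ under $\bP_v^n$ and $0$ under $\bU^n$. Given a sample $X$, the terms $a_{b,v}\sgn\ip{a_b}X$ are independent over $b$, with mean $\lambda X_v$. So in both cases
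\[
\mathrm{Var}\,T_v\le n(m+m^2\lambda^2)+16m^3/\eps^2 .
\]
By Chebyshev's inequality, comparing $T_v$ with $nm\alpha\lambda/2$ errs with probability at most $1/10$ once $n$ is a large enough multiple of $d/(m\alpha^2)+1/\alpha^2+\sqrt{md}/\alpha\eps$. Substituting $m$ gives the claim.
\end{proof}

\end{document}
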